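\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\CE{{\mathcal E}}
\newcommand\CL{{\mathcal L}}
\newcommand\CN{{\mathcal N}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[A short proof of the overcrowding estimate]{Random matrices: a short proof of the overcrowding estimate for singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's overcrowding estimate for the small singular values of a matrix with iid subgaussian entries. One regularized determinant replaces restricted invertibility, column sampling and no-gaps delocalization. The argument treats all ranks $k$ together and yields the optimal exponent $k^2$ in place of $(1-\gamma)k^2$.
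\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random iid matrices and their small singular values}

Let $M$ be an $n\times n$ matrix filled with independent copies of a real random variable $\xi$, and write $\sigma_1\ge\dots\ge\sigma_n$ for its singular values. Throughout we assume that, for some $B>0$,
\begin{equation}\label{eqn:xi}
\E\xi=0,\qquad \E\xi^2=1,\qquad \P(|\xi|>t)\le 2\exp(-t^2/B^2)\ \text{ for all } t>0.
\end{equation}
The $k$-th smallest singular value $\sigma_{n-k+1}$ is typically of order $k/\sqrt n$. The overcrowding problem asks how likely it is to be much smaller. For gaussian entries the answer is due to Edelman \cite{Edelman} when $k=1$, and to Szarek \cite{Szarek} in general.

\begin{theorem}[Szarek]\label{theorem:Szarek}
For standard gaussian $\xi$, $1\le k\le n$ and $0<\eps\le k$, the probability that $\sigma_{n-k+1}\le \eps/\sqrt n$ lies between $(c\eps/k)^{k^2}$ and $(C\eps/k)^{k^2}$, with absolute constants $c,C>0$.
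\end{theorem}

A discrete matrix can be singular, so in general an additive error is needed. Rudelson and Vershynin \cite{RV} proved under \eqref{eqn:xi} that $\P(\sigma_n\le\eps/\sqrt n)\le C\eps+e^{-cn}$. The main theorem of Nguyen's paper \cite{Ng} extends this to larger $k$.

\begin{theorem}[Nguyen]\label{theorem:Ng}
Assume \eqref{eqn:xi}. With $c>0$ depending only on $B$, and $C_k$ also on $k$, one has for all $\eps>0$
\begin{equation}\label{eqn:Ng1}
\P\Big(\sigma_{n-k+1}\le\frac{\eps}{\sqrt n}\Big)\le C_k\eps^{k^2}+e^{-cn}.
\end{equation}
Moreover, to each $0<\gamma<1$ there correspond $C,c,\gamma_0>0$ for which
\begin{equation}\label{eqn:Ng2}
\P\Big(\sigma_{n-k+1}\le\frac{\eps}{\sqrt n}\Big)\le \Big(\frac{C\eps}{k}\Big)^{(1-\gamma)k^2}+e^{-cn}
\qquad (\gamma_0^{-1}<k<\gamma_0n).
\end{equation}
\end{theorem}

The purpose of this note is to prove Theorem \ref{theorem:Ng} more simply. The simpler argument gives a stronger statement.

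\begin{theorem}[main result]\label{theorem:main}
Assume \eqref{eqn:xi}. There are $C,c>0$, depending only on $B$, such that for all $1\le k\le n$ and all $\eps>0$,
\begin{equation}\label{eqn:main}
\P\Big(\sigma_{n-k+1}\le\frac{\eps}{\sqrt n}\Big)\le \Big(\frac{C\eps}{k}\Big)^{k^2}+e^{-cn}.
\end{equation}
In other words, the number $N_I$ of singular values in $I=[0,k\eps/\sqrt n]$ satisfies $\P(N_I\ge k)\le (C\eps)^{k^2}+e^{-cn}$.
\end{theorem}

This contains \eqref{eqn:Ng1}, with $C_k=(C/k)^{k^2}$. It contains \eqref{eqn:Ng2}, and its reformulation in \cite{Ng} in terms of $N_I$, because \eqref{eqn:Ng2} is trivial unless $C\eps<k$. By Theorem \ref{theorem:Szarek}, the first term of \eqref{eqn:main} is optimal up to the value of $C$.

We are not aware of an earlier proof of \eqref{eqn:main}. The closest later works that we know both build on Nguyen's use of restricted invertibility. Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} obtain the exponent $k^2$ for shifted matrices whose entries have bounded density, with a prefactor that grows with $n$. Dai, Su and Wang \cite{DSW} reduce the additive error to $e^{-ckn}$ for $\log n\le k\le c\sqrt n$, with an exponent below $k^2/2$. We do not consider the perturbed and symmetric models that are also studied in \cite{Ng}.

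\subsection{Proof method and presentation}

We start as in \cite{Ng}, which develops the invertibility-via-distance method of \cite{RV,RV-rec}. Let the rows of $Z$ be right singular vectors for the $k$ smallest singular values. For a set $J$ of $k$ indices, project the columns of $M$ indexed by $J$ onto the orthogonal complement of the other columns. This gives a $k\times k$ matrix $Y_J$, with conditionally independent columns, such that $Y_JZ_J^T$ is small.

Nguyen concludes that $Y_J$ is small in norm, and for this he needs many well-conditioned minors $Z_J$. To find them when $k$ is large, he uses no-gaps delocalization \cite{RV-deloc}, a column sampling theorem \cite{RV-submatrix} and the restricted invertibility theorem of Naor and Youssef \cite{NY}. A proportion of the columns is discarded along the way.

Our new step is to measure $Y_J$ by
$$\Delta_J=\det(I+Y_JY_J^T)$$
instead of by a norm. Determinants are multiplicative, so we need $\det Z_J$ and not $\|Z_J^{-1}\|$. The Cauchy--Binet formula, which Nguyen already applies for fixed $k$, then suffices for every $k$. The identity matrix prevents a few tiny singular values of $Y_J$ from making $\Delta_J$ small. As a result the lower tail of $\Delta_J$ has the full exponent $k^2$, as one sees by exposing one column at a time.

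Section \ref{section:lemmas} contains this tail estimate (Lemma \ref{lemma:det}) and two standard facts of Rudelson and Vershynin, both already needed for $k=1$. Theorem \ref{theorem:main} is proved in Section \ref{section:main}. A reader who knows the two facts needs only Lemma \ref{lemma:det} and Section \ref{section:main}. We nevertheless prove both, the second in Appendix \ref{section:dist}. The only random matrix result used without proof is the textbook bound \eqref{eqn:textbook}.

\subsection{Notation}

All constants are positive and depend only on $B$, and ``$n$ is large'' means that $n\ge n_0$ for such a constant. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. For $J\subset[n]$, the matrix $A_J$ consists of the columns of $A$ indexed by $J$, and the vector $x_J$ of the corresponding coordinates of $x$. The letter $X$ denotes a vector of $n$ independent copies of $\xi$. The concentration function of a random vector $y$ is
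$$\CL(y,r)=\sup_u\P(\|y-u\|\le r).$$

\section{Some supporting lemmas}\label{section:lemmas}

We begin with the source of the exponent $k^2$. The induction is modelled on the classical column-by-column evaluation of integrals of powers of $\det(I+YY^*)$, as in Hua \cite{Hua}.

\begin{lemma}\label{lemma:det}
Let $Y$ be a $k\times k$ random matrix with independent columns $y_1,\dots,y_k$, each satisfying $\CL(y_j,1)\le p$. Then
$$\E\det(I+YY^T)^{-k}\le(4^kp)^k.$$
\end{lemma}

\begin{proof}
Put $S_j=I+\sum_{i\le j}y_iy_i^T$ and $V_j=(\det S_j)^{1/2}$. Then $V_0=1$ and
$$\rho_j:=V_j/V_{j-1}=(1+y_j^TS_{j-1}^{-1}y_j)^{1/2}\ge1.$$
Condition on $y_1,\dots,y_{j-1}$, and let $r\ge1$. If $\rho_j\le r$, then $y_j$ lies in the ellipsoid $F=\{y:y^TS_{j-1}^{-1}y\le r^2\}$. Its volume is $r^kV_{j-1}\omega_k$, where $\omega_k$ is the volume of the unit ball. Since $F$ contains the unit ball, the unit ball about any point of $F$ lies in $2F$. By Fubini's theorem,
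$$\omega_k\P(\rho_j\le r)\le\int_{2F}\P(\|y_j-u\|\le1)\,du\le p\,(2r)^kV_{j-1}\omega_k.$$
Hence, still conditionally,
$$\E\rho_j^{-(k+j)}\le\E\rho_j^{-(k+1)}=(k+1)\int_1^\infty\frac{\P(\rho_j\le r)}{r^{k+2}}\,dr\le(k+1)2^kpV_{j-1}\le4^kpV_{j-1}.$$
Multiplying by $V_{j-1}^{-(k+j)}$ and removing the conditioning, we get
$$\E V_j^{-(k+j)}\le4^kp\;\E V_{j-1}^{-(k+j-1)}.$$
Iterating from $j=k$ down to $j=1$ gives $\E V_k^{-2k}\le(4^kp)^k$.
\end{proof}

Next we recall the textbook bound \cite[Theorem 4.6.1]{V}. There is a constant $K_0$ such that, for any $m\times s$ matrix $A$ of independent copies of $\xi$ and any $u\ge0$, with probability at least $1-2e^{-u^2}$,
\begin{equation}\label{eqn:textbook}
\big|\,\|Ax\|-\sqrt m\,\big|\le K_0(\sqrt s+u)\quad\text{for all unit vectors } x\in\R^s.
\end{equation}
It implies the incompressibility of approximate null vectors, a fact from \cite{RV}.

\begin{lemma}\label{lemma:spread}
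There are constants $a<1/2$ and $K$ with the following property. Let $n$ be large, let $n/2\le m\le n$, and let $A$ be an $m\times n$ matrix of independent copies of $\xi$. With probability at least $1-e^{-an}$, we have $\|A\|\le K\sqrt n$, and every $x$ with $\|Ax\|\le a\sqrt n\|x\|$ is \emph{spread}, meaning that
$$\|x_W\|\ge a\|x\|\quad\text{for all } W\subset[n] \text{ with } |W|\ge(1-a)n.$$
\end{lemma}

\begin{proof}
Apply \eqref{eqn:textbook} to $A$ with $u=\sqrt n$, and to each $A_S$ with $|S|\le an$ with $u=\sqrt n/(10K_0)$. There are at most $(e/a)^{an}$ such sets $S$. So if $a$ is small, then with probability at least $1-e^{-an}$ we have $\|A\|\le K\sqrt n$, where $K=1+2K_0$, and $\|A_Sv\|\ge\frac12\sqrt n\|v\|$ for all these $S$ and all $v$. On this event, a unit vector with $\|x_W\|<a$ for some $|W|\ge(1-a)n$ satisfies
$$\|Ax\|\ge\tfrac12(1-a)\sqrt n-Ka\sqrt n>a\sqrt n,$$
again provided that $a$ is small.
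\end{proof}

The last ingredient concerns a single random vector. It is a conditional form of the distance theorem of Rudelson and Vershynin \cite[Section 4]{RV-rec}, and is proved in Appendix \ref{section:dist}.

\begin{theorem}\label{theorem:dist}
There are constants $C_0\ge1$ and $c_0\le a$ with the following property. Let $n$ be large, let $1\le k\le n/2$, and let $H$ be the span of $n-k$ independent copies of $X$. With probability at least $1-e^{-c_0n}$, the subspace $H$ is such that every fixed $k\times n$ matrix $Q$ with orthonormal rows in $H^\perp$ satisfies
$$\CL(QX,t\sqrt k)\le(C_0t)^k\quad\text{for all } t\ge e^{-c_0n/k}.$$
\end{theorem}

\section{Random iid matrices: proof of Theorem \ref{theorem:main}}\label{section:main}

Write $\eps=tk$. Set $L=4e/a^3$ and $C_1=4L^2C_0$, and choose a constant $\gamma_0\le a$ with $C_1^{\gamma_0}\le e^{c_0/2}$. We will show that for large $n$, $k\le\gamma_0n$ and all $t>0$,
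\begin{equation}\label{eqn:core}
\P\Big(\sigma_{n-k+1}\le\frac{tk}{\sqrt n}\Big)\le(C_1t)^{k^2}+3e^{-c_0n/2}.
\end{equation}
The other values of $k$ and $n$ then require only a change of constants.

\subsection{Proof of \eqref{eqn:core}}

Let $t_0=e^{-c_0n/k}$, and assume for now that $t_0\le t\le1$. Below, $J$ ranges over the $k$-element subsets of $[n]$. Let $Q_J$ be a $k\times n$ matrix with orthonormal rows such that $Q_JM_{J^c}=0$, chosen as a measurable function of $M_{J^c}$. Define
$$Y_J=\frac{Q_JM_J}{t\sqrt k},\qquad \Delta_J=\det(I+Y_JY_J^T)=\det(I+Y_J^TY_J)\ge1.$$

{\bf Each $\Delta_J$ is rarely small.} Given $M_{J^c}$, the columns of $Y_J$ are independent. By Theorem \ref{theorem:dist}, they satisfy the hypothesis of Lemma \ref{lemma:det} with $p=(C_0t)^k$, unless $M_{J^c}$ lies in a set of probability at most $e^{-c_0n}$. Markov's inequality for $\Delta_J^{-k}$ gives
\begin{equation}\label{eqn:rare}
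\P(\Delta_J\le L^k)\le(4LC_0t)^{k^2}+e^{-c_0n}.
\end{equation}

{\bf Overcrowding makes many $\Delta_J$ small.} Let $\CE$ be the event that $\sigma_{n-k+1}\le tk/\sqrt n$ and that $M$ satisfies the conclusion of Lemma \ref{lemma:spread}. On $\CE$ there is a $k\times n$ matrix $Z$ with orthonormal rows such that
$$\|MZ^T\|\le tk/\sqrt n\le a\sqrt n.$$
The columns $z_i$ of $Z$ satisfy $\sum_i\|z_i\|^2=k$, so the set $W=\{i:\|z_i\|^2\le k/(an)\}$ has at least $(1-a)n$ elements. Every vector $Z^Tv$ is spread, so $\|Z_W^Tv\|\ge a\|v\|$ for all $v\in\R^k$. By the Cauchy--Binet formula,
\begin{equation}\label{eqn:CB}
\sum_{J\subset W}(\det Z_J)^2=\det(Z_WZ_W^T)\ge a^{2k}.
\end{equation}

Fix $J\subset W$, so that $\|Z_J\|_{HS}^2\le k^2/(an)$. As $Q_JM_{J^c}=0$, we have $Y_JZ_J^T=Q_JMZ^T/(t\sqrt k)$. This $k\times k$ matrix has norm at most $\sqrt{k/n}$, so $\|Y_JZ_J^T\|_{HS}^2\le k^2/n$. The arithmetic--geometric mean inequality for eigenvalues now gives
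\begin{equation}\label{eqn:key}
\begin{split}
\Delta_J(\det Z_J)^2&=\det\big(Z_J(I+Y_J^TY_J)Z_J^T\big)\\
&\le\Big(\frac{\|Z_J\|_{HS}^2+\|Y_JZ_J^T\|_{HS}^2}{k}\Big)^k\le\Big(\frac{2k}{an}\Big)^k.
\end{split}
\end{equation}
From \eqref{eqn:CB}, \eqref{eqn:key} and $\binom nk\le(en/k)^k$ we obtain
$$\sum_J\Delta_J^{-1}\ge\Big(\frac{a^3n}{2k}\Big)^k\ge2L^{-k}\binom nk.$$
The terms with $\Delta_J>L^k$ contribute at most $L^{-k}\binom nk$, and every term is at most $1$. Therefore, on $\CE$, at least $L^{-k}\binom nk$ sets $J$ have $\Delta_J\le L^k$.

{\bf Conclusion.} Taking the expected number of such sets, we get $\P(\CE)\le L^k\max_J\P(\Delta_J\le L^k)$. Note that $L^k\le C_1^k\le e^{c_0n/2}$. So \eqref{eqn:rare} and Lemma \ref{lemma:spread} yield
$$\P\Big(\sigma_{n-k+1}\le\frac{tk}{\sqrt n}\Big)\le\P(\CE)+e^{-an}\le(C_1t)^{k^2}+2e^{-c_0n/2}.$$
For $t<t_0$ we use this bound at $t_0$, where $(C_1t_0)^{k^2}=(C_1^ke^{-c_0n})^k\le e^{-c_0n/2}$. For $t>1$ the right side of \eqref{eqn:core} exceeds $1$. This proves \eqref{eqn:core}.

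\subsection{Proof of \eqref{eqn:main}}

We take $C$ large and $c$ small, and we may assume $t\le1/C$. Two cases are not covered by \eqref{eqn:core}.

Suppose that $n$ is large and $k>\gamma_0n$. Let $l=\lfloor\gamma_0n\rfloor\ge\gamma_0k/2$. If $C\ge2eC_1/\gamma_0$, then $\sigma_{n-k+1}\le tk/\sqrt n$ implies $\sigma_{n-l+1}\le l/(eC_1\sqrt n)$. By \eqref{eqn:core} with $l$ in place of $k$, this has probability at most $e^{-l^2}+3e^{-c_0n/2}\le e^{-cn}$.

Suppose that $n<n_0$. By the Paley--Zygmund inequality, there is a constant $q$ with $\P(|\langle X,v\rangle|\ge1/2)\ge q$ for all unit vectors $v$. Since $|\det M|$ is the product of the distances from each column to the span of the earlier ones, $\P(|\det M|\ge2^{-n})\ge q^{n_0}$. By Markov's inequality, $\P(\|M\|_{HS}>R)\le q^{n_0}/2$ for some constant $R\ge1$. So with probability at least $q^{n_0}/2$,
$$\sigma_n\ge|\det M|/\|M\|^{n-1}\ge(2R)^{-n_0}>\sqrt{n_0}/C\ge tk/\sqrt n.$$
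The probability in \eqref{eqn:main} is thus at most $1-q^{n_0}/2\le e^{-cn}$. This completes the proof of Theorem \ref{theorem:main}. \qed

\appendix

\section{Proof of Theorem \ref{theorem:dist}}\label{section:dist}

The strategy here is that of Rudelson and Vershynin \cite{RV,RV-rec}, and the Fourier step goes back to Esseen and Hal\'asz. We shorten the argument by measuring arithmetic structure directly through the characteristic function, in the spirit of the $\xi$-norm of Tao and Vu \cite{TVcir} and the randomized least common denominator of Livshyts, Tikhomirov and Vershynin \cite{LTV}.

Let $\bar\xi$ be the difference of two independent copies of $\xi$. For $s\in\R$ and $x\in\R^n$ put
$$f(s)=1-|\E e^{is\xi}|^2=\E(1-\cos s\bar\xi)=\tfrac12\E|1-e^{is\bar\xi}|^2,\qquad N(x)^2=\sum_{j=1}^nf(x_j).$$
The function $\sqrt f$ is even, and subadditive by Minkowski's inequality. From $u^2/2-u^4/24\le1-\cos u\le u^2/2$ we get $f(s)\le s^2$ for all $s$, and $f(s)\ge s^2/4$ for $|s|\le s_0$, where $s_0$ is a constant. In particular,
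\begin{equation}\label{eqn:N}
|\E e^{i\langle X,x\rangle}|=\prod_j(1-f(x_j))^{1/2}\le e^{-N(x)^2/2},\qquad N(x+y)\le N(x)+\|y\|.
\end{equation}

Let $b=\min(a/2,s_0\sqrt a)$, and let $\alpha\le b$ be a constant to be chosen at the end. The constants $C_2,C_3$ below do not depend on $\alpha$. Call $x$ \emph{structured} if
$$\|x\|\ge b\sqrt n\quad\text{and}\quad N(x)\le\alpha\sqrt n.$$
We first show that the absence of structure gives anti-concentration.

\begin{claim}\label{claim:Fourier}
Let $Q$ be a $d\times n$ matrix with orthonormal rows, and let $t\ge e^{-\alpha^2n/(4d)}$. Suppose that the row space of $Q$ consists of spread vectors and contains no structured vector shorter than $\alpha\sqrt n/t$. Then for all $u\in\R^d$,
$$\E\exp\Big(-\frac{\|QX-u\|^2}{2t^2}\Big)\le\Big(\frac{4t}{b}\Big)^d.$$
\end{claim}

\begin{proof}
Let $x$ lie in the row space, with $\|x\|<\alpha\sqrt n/t$. If $\|x\|\ge b\sqrt n$, then $N(x)>\alpha\sqrt n$. Otherwise at most $b^2n/s_0^2\le an$ coordinates of $x$ exceed $s_0$ in absolute value. As $x$ is spread, this gives $N(x)\ge a\|x\|/2\ge b\|x\|$.

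Apply this to $x=Q^Tg/t$, where $g$ is an independent standard gaussian vector in $\R^d$. The expectation in the claim equals $\E_g\E_Xe^{i\langle g,QX-u\rangle/t}$. By \eqref{eqn:N} it is at most
\begin{align*}
\E e^{-N(Q^Tg/t)^2/2}&\le\E e^{-b^2\|g\|^2/(2t^2)}+e^{-\alpha^2n/2}+\P(\|g\|\ge\alpha\sqrt n)\\
&\le(t/b)^d+(1+2^{d/2})e^{-\alpha^2n/4}\le(t/b)^d+(3t)^d\le(4t/b)^d,
\end{align*}
where we used $\E e^{\|g\|^2/4}=2^{d/2}$.
\end{proof}

Next we show that there are few structured vectors.

\begin{claim}\label{claim:net}
For $D\ge b$, any set of structured vectors of length at most $2D\sqrt n$ contains an $\alpha\sqrt n$-net of itself with at most $(C_2D)^n$ points.
\end{claim}

\begin{proof}
Let $\CN$ be a maximal $\alpha\sqrt n$-separated subset, which is such a net. The open cubes of side $\alpha$ centered at its points are disjoint. On these cubes $\|x\|\le3D\sqrt n$ and, by \eqref{eqn:N}, $N(x)\le2\alpha\sqrt n$. Hence
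$$|\CN|\alpha^ne^{-13n}\le\int_{\R^n}e^{-\|x\|^2/D^2-N(x)^2/\alpha^2}dx=\Big(\int_\R e^{-s^2/D^2-f(s)/\alpha^2}ds\Big)^n.$$
Consider a closed interval of length $s_0$, and let $s_*$ minimize $f$ on it. For $s$ in this interval,
$$|s-s_*|/2\le\sqrt{f(s-s_*)}\le\sqrt{f(s)}+\sqrt{f(s_*)}\le2\sqrt{f(s)}.$$
So the integral of $e^{-f/\alpha^2}$ over the interval is at most $4\sqrt\pi\alpha$. Summing over the intervals $[js_0,(j+1)s_0]$, we bound the integral over $\R$ above by $8\sqrt\pi\alpha\sum_{j\ge0}e^{-(js_0/D)^2}=O(\alpha D)$. The claim follows.
\end{proof}

Now let $A$ be the $(n-k)\times n$ matrix whose rows are the vectors spanning $H$, so that $H^\perp=\ker A$. Set $c_0=\alpha^2/4<a$ and $t_0=e^{-c_0n/k}$. We work on the event of Lemma \ref{lemma:spread}, on which $\|A\|\le K\sqrt n$ and all vectors of $\ker A$ are spread.

Suppose that $\ker A$ contains a structured vector shorter than $\alpha\sqrt n/t_0$. The structured vectors form a closed set, so $\ker A$ contains a shortest one. It belongs to the deterministic set $T$ of spread structured vectors $x$ with $\|x\|<\alpha\sqrt n/t_0$ such that no $\lambda x$ with $|\lambda|<1$ is structured. Cover $T$ by the sets
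$$T_D=\{x\in T: D\sqrt n\le\|x\|\le2D\sqrt n\},\qquad D\in\{b,2b,4b,\dots\},\quad D<\alpha/t_0.$$
Since $\alpha\le b$ and $t_0^{-k}\le2^n$, there are at most $n$ values of $D$.

For $y\in T_D$, Claim \ref{claim:Fourier} applies with $d=1$, $Q=y^T/\|y\|$ and $t=\alpha\sqrt n/\|y\|\in(t_0,\alpha/D]$. As the rows of $A$ are independent, it gives
$$\P(\|Ay\|\le K\alpha n)\le e^{K^2n/2}\,\E\exp\Big(-\frac{\|Ay\|^2}{2\alpha^2n}\Big)\le e^{K^2n/2}\Big(\frac{4\alpha}{bD}\Big)^{n-k}.$$
If $\|A\|\le K\sqrt n$ and $\ker A$ meets $T_D$, then $\|Ay\|\le K\alpha n$ for some $y$ in the net of $T_D$ from Claim \ref{claim:net}. The probability of this is at most
$$(C_2D)^ne^{K^2n/2}\Big(\frac{4\alpha}{bD}\Big)^{n-k}\le(C_3\alpha)^n\Big(\frac D\alpha\Big)^k\le(C_3\alpha)^nt_0^{-k}\le(2C_3\alpha)^n.$$
Choose $\alpha=\min(b,1/(2eC_3))$. Then, outside an event of probability at most $e^{-an}+ne^{-n}\le e^{-c_0n}$, the space $H^\perp$ consists of spread vectors and contains no structured vector shorter than $\alpha\sqrt n/t_0$. For such $H$, any $Q$ as in the theorem and any $t\ge t_0$, Claim \ref{claim:Fourier} with $d=k$ and Markov's inequality give
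$$\CL(QX,t\sqrt k)\le e^{k/2}(4t/b)^k.$$
This proves Theorem \ref{theorem:dist} with $C_0=4\sqrt e/b$. \qed

\end{document}
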